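\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Simplicity of parabolic baby Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Friedlander and Parshall asked when a simple module over a parabolic
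subalgebra of a reductive Lie algebra in characteristic $p$ stays simple after
induction. We answer this question for all $p$-characters of standard Levi form,
all standard parabolic subalgebras and all simple modules, in every type, under
the standard hypotheses on $p$. The criterion is the vanishing of an explicit
integer, computed from the highest and the lowest weight of the inducing module.
For restricted inducing modules, it becomes an elementary condition on the
highest weight alone. As an application, we list all simple modules of the
latter kind with $p$-regular highest weight.
\end{abstract}

\maketitle

\section{Introduction and description of results}\label{s1}

\subsection{Setup}\label{s1.1}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of
characteristic $p>0$, with Lie algebra $\fg$. We impose the standard hypotheses
of \cite[6.3]{Ja2}: the derived group of $G$ is simply connected, $p$ is good,
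and $\fg$ has a non-degenerate invariant bilinear form. They pass to Levi
subgroups, and they hold for $GL_n$ in every characteristic.

Fix a maximal torus $T$, with Lie algebra $\fh$ and character group $X$. We use
the same letter for an element of $X$ and for its differential. Let
$R\supset R^+\supset\Delta$ be the sets of roots, positive roots and simple roots.
Homomorphisms $SL_2\to G$ provide, for $\beta\in R$, root subgroups $x_\beta$ and
elements $e_\beta$, $f_\beta=e_{-\beta}$ and $h_\beta=[e_\beta,f_\beta]$. A subset
$S\subset\Delta$ determines a root subsystem $R_S$, the half-sum $\rho_S$ of its
positive roots, the longest element $w_S$ of its Weyl group, and decompositions
\[
\fg=\fu_S^-\oplus\fl_S\oplus\fu_S^+,\qquad
\fl_S=\fn_S^-\oplus\fh\oplus\fn_S^+,\qquad \fp_S=\fl_S\oplus\fu_S^+.
\]
We write $L_S$ and $N_S$ for the subgroups corresponding to $\fl_S$ and $\fn_S^+$,
and put $B_S=TN_S$, $\fn^\pm=\fn_\Delta^\pm$ and $\rho=\rho_\Delta$.

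Fix two arbitrary subsets $I,J\subset\Delta$ and set
\[
H=I\cap J,\qquad \Sigma=R_I^+\setminus R_J .
\]
Let $\chi\in\fg^*$ be of \emph{standard Levi form} with respect to $I$. This means
that $\chi(f_\alpha)=1$ for $\alpha\in I$, while $\chi$ vanishes on $\fh$ and on
all other root vectors. The reduced enveloping algebra $U_\chi(\fg)$ is the
quotient of $U(\fg)$ by the relations $x^p-x^{[p]}=\chi(x)^p$. It is graded by the
free abelian group $\ZZ R/\ZZ I$. The word \emph{degree} always refers to this
grading.

For $\lambda\in X$, let $Z_S(\lambda)$ be the baby Verma module over
$U_\chi(\fl_S)$, induced from the character $\lambda$ of $\fh\oplus\fn_S^+$. We
need the following facts, see \cite{FP1,FP2} and \cite[\S10]{Ja2}:
\begin{itemize}
\item each $Z_S(\lambda)$ has a unique simple quotient, and all simple
$U_\chi(\fl_S)$-modules arise in this way;
\item if $S\subset I$, then $Z_S(\lambda)$ is simple.
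\end{itemize}

Let $V$ be a simple $U_\chi(\fp_J)$-module. It is killed by $\fu_J^+$, so it is the
simple quotient of some $Z_J(\lambda)$. We call $\lambda$ a \emph{highest weight}
of $V$ and denote by $v^+$ the image of the standard generator. As the radical of
$Z_J(\lambda)$ is graded, $V$ is graded, with $v^+$ in degree zero.

The algebra $\fn_H^+\oplus(\fu_I^-\cap\fl_J)$ acts nilpotently on $V$, and hence kills
some non-zero homogeneous weight vector $v^-$. Since $v^+$ generates $V$, there is
$\mu\in\lambda+\ZZ J$ such that $v^-$ has weight $\mu$ and degree $\mu-\lambda$.
We call any such $\mu$ a \emph{lowest weight} of $V$.

Our object of study is the \emph{parabolic baby Verma module}
\[
M(V)=U_\chi(\fg)\otimes_{U_\chi(\fp_J)}V .
\]

\subsection{Motivation}\label{s1.2}

In characteristic zero, simplicity of parabolic Verma modules is decided by
Jantzen's criterion \cite{Ja1}. In \cite[5.1]{FP2}, Friedlander and Parshall asked
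for necessary and sufficient conditions under which a simple module over a
parabolic subalgebra induces to a simple module in characteristic $p$, see also
\cite[Question~1.1]{LSY2}.

The answer is known for regular nilpotent $\chi$, see \cite{FP1}, and in type
$A_2$, see \cite[Example~3.6]{FP2}. For subregular $\chi$ in types $A$ and $B$, all
simple modules were described in \cite{Ja3}. Li, Shu and Yao, who work with
$J=\Delta\setminus I$, settled the case of $\mathfrak{sl}_4$ in \cite{LSY1}. In
\cite{LSY2}, they stated a sufficient condition for certain $I$ in classical types
and for weights in the lowest alcove. We return to it in Subsection~\ref{s4.1}.
Zhang \cite{Zh1,Zh2} studied the question under additional restrictions on $\chi$.

A general obstacle is that the character of $V$ is hard to determine, already
when $V$ is restricted. The criterion below does not involve this character.

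\subsection{Description of the main results}\label{s1.3}

For $\nu\in X$ and $\beta\in R$, put $\nu_\beta=\langle\nu+\rho,\beta^\vee\rangle$.

\begin{theorem}\label{thm1}
Let $V$ be a simple $U_\chi(\fp_J)$-module with a highest weight $\lambda$ and a
lowest weight $\mu$. Put $\lambda^\dagger=\mu+2(p-1)(\rho_J-\rho_H)$ and
\[
\delta(V)=\#\{\beta\in R^+\setminus(R_I\cup R_J)\,:\,p\nmid\lambda_\beta\}
-\sum_{\alpha\in\Sigma}\left(\Big\lfloor\frac{\lambda_\alpha}{p}\Big\rfloor
-\Big\lfloor\frac{\lambda^\dagger_\alpha}{p}\Big\rfloor\right).
\]
Then $\delta(V)\geq0$, and $M(V)$ is simple if and only if $\delta(V)=0$.
\end{theorem}

For instance, if $I\subset J$, then $M(V)$ is simple exactly when $p$ divides
$\lambda_\beta$ for all $\beta\notin R_J$.

Suppose now that $I\cap J=\varnothing$, so that $V$ is restricted. This includes
the setting of \cite{LSY1,LSY2}. After changing $\lambda$ by an element of $pX$,
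we may assume that
\begin{equation}\label{eqres}
0<\lambda_\alpha\leq p\qquad\text{for all }\alpha\in J.
\end{equation}
For each $\alpha\in R_I^+$, choose a sequence of roots
$\alpha=\gamma_0,\gamma_1,\dots,\gamma_l=w_J\alpha$ such that each difference
$\gamma_i^\vee-\gamma_{i-1}^\vee$ is the coroot of an element of $J$. We call it
the \emph{chain} of $\alpha$. Such sequences exist, see Subsection~\ref{s3.1}, and
any choice will do.

\begin{theorem}\label{thm2}
Assume that $I\cap J=\varnothing$ and that \eqref{eqres} holds. Then $M(V)$ is
simple if and only if both of the following conditions are satisfied.
\begin{enumerate}[$($a$)$]
\item\label{ca} If $\beta\in R^+\setminus R_J$ belongs to none of the chosen
chains, then $p$ divides $\lambda_\beta$.
\item\label{cb} If $\gamma$ and $\gamma'$ are consecutive members of a chosen
chain, then no multiple of $p$ lies strictly between $\lambda_\gamma$ and
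$\lambda_{\gamma'}$.
\end{enumerate}
\end{theorem}

Call $\lambda$ \emph{$p$-regular} if $p\nmid\lambda_\beta$ for all $\beta\in R$.
Simple roots are numbered as in Bourbaki.

\begin{corollary}\label{cor3}
In the situation of Theorem~\ref{thm2}, let $R$ be irreducible, $J\neq\Delta$, and
$\lambda$ be $p$-regular. Then $M(V)$ is simple if and only if
$I=\Delta\setminus J$, we have
$\lfloor\lambda_\alpha/p\rfloor=\lfloor\lambda_{w_J\alpha}/p\rfloor$ for all
$\alpha\in R_I^+$, and one of the following holds:
\begin{enumerate}[$($i$)$]
\item $J=\varnothing$;
\item $R$ has type $A_n$ and $J$ is an initial or a final segment of $\Delta$;
\item $R$ has type $B_n$ and $J=\{\alpha_1\}$;
\item $R$ has type $C_n$ and $J=\{\alpha_2,\dots,\alpha_n\}$.
\end{enumerate}
\end{corollary}

\subsection{Description of the method}\label{s1.4}

The module $M(V)$ has simple socle, generated by its component of lowest degree.
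We deform $M(V)$ over $k[[t]]$ and ask which power $t^d$ is picked up on the way
from this component back to $v^+$. The submodule generated by the lowest component
is controlled by a second parabolic subalgebra, which is opposite to $\fp_J$ over
$k((t))$ but in general not at $t=0$. Comparing the two parabolic subalgebras in
rank one steps gives $d=p\,\delta(V)$.

Deformation of the $p$-character and the maps which change the Borel subalgebra
are techniques from \cite{AJS,Ja4}. The conjugation in
Lemma~\ref{lemg}\eqref{lemg.1} is an explicit case of a result of Kostant
\cite{Ko}. The product in Lemma~\ref{lemrefl}\eqref{lemrefl.2} goes back to
Rudakov \cite{Ru}, and appears for parabolic subalgebras in \cite{Zh1,Zh2}. We
prove the versions that we need.

Section~\ref{s2} contains the proof of Theorem~\ref{thm1}. In Section~\ref{s3} we
deduce Theorem~\ref{thm2} and Corollary~\ref{cor3}, and give examples.

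\section{Proof of the main result}\label{s2}

\subsection{Rank one tools}\label{s2.1}

Reduced enveloping algebras $U_\xi(\fg_A)$ make sense for a commutative
$k$-algebra $A$ and an $A$-linear form $\xi$ on $\fg_A=\fg\otimes A$. We omit the
subscript when the scalars are clear. For $g\in G(A)$, the map $\Ad(g)$ induces an
isomorphism $U_{\xi\circ\Ad(g)}(\fg_A)\to U_\xi(\fg_A)$, written
$u\mapsto{}^gu$. To \emph{twist} a module by $g$ means to let $u$ act as ${}^gu$.

Let $\fu$ be spanned by the $e_\beta$, where $\beta$ runs through a closed set of
roots in an open half-space. Then $U_0(\fu)$ is a local Frobenius algebra, and its
socle is spanned by
\[
\Phi_\fu=\prod_\beta e_\beta^{p-1}.
\]
Reordering the factors changes $\Phi_\fu$ by a non-zero scalar. A group or a Lie
algebra which normalizes $\fu$ preserves this socle. In particular, unipotent
elements normalizing $\fu$ fix $\Phi_\fu$, and root vectors normalizing $\fu$
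commute with $\Phi_\fu$. For $\fu=\fu_S^\pm$, we write $\Phi_S^\pm$.

Given a reduced expression $y=s_{\pi_1}\cdots s_{\pi_r}$, where $\pi_i\in\Delta$,
we put
\begin{equation}\label{eqword}
y_i=s_{\pi_1}\cdots s_{\pi_i},\qquad \beta_i=y_{i-1}\pi_i .
\end{equation}
The $\beta_i$ are the positive roots which $y^{-1}$ makes negative.

\begin{lemma}\label{lemrefl}
Let $F\supset k$ be a field and let $v$ be a vector of weight $\nu$ in a
$U_\xi(\fg_F)$-module, with $\fn^+v=0$. Put
$m_\beta=\nu(h_\beta)+\langle\rho,\beta^\vee\rangle$.
\begin{enumerate}[$($i$)$]
\item\label{lemrefl.1} Assume that $\xi(f_{\beta_i})=0$ for all $i$, and put
$v_i=f_{\beta_i}^{p-1}\cdots f_{\beta_1}^{p-1}v$. Then $v_i$ is killed by all
$e_\gamma$ with $\gamma\in y_iR^+$, and
$h_{\beta_i}v_{i-1}=(m_{\beta_i}-1)v_{i-1}$.
\item\label{lemrefl.2} If $\xi(\fu_S^\pm)=0$, then, for some $c\in k^\times$,
\[
\Phi_S^+\Phi_S^-v=c\prod_{\beta\in R^+\setminus R_S}(m_\beta^{p-1}-1)\,v.
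\]
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the $e_\gamma$, where $\gamma\in y_{i-1}R^+\setminus\{\beta_i\}$, is
normalized by $f_{\beta_i}$, and $f_{\beta_i}^p=0$. This gives the first assertion
by induction. The weight of $v_{i-1}$ is
$\nu+\beta_1+\dots+\beta_{i-1}=\nu+(\rho-y_{i-1}\rho)$, which gives the second.

For \eqref{lemrefl.2}, take $y=w_Sw_\Delta$, so that the $\beta_i$ exhaust
$R^+\setminus R_S$. By \eqref{lemrefl.1},
\[
e_{\beta_i}^{p-1}v_i=(p-1)!\prod_{j=1}^{p-1}(m_{\beta_i}-j)\,v_{i-1}
=-(m_{\beta_i}^{p-1}-1)\,v_{i-1}.
\]
Apply this for $i=r,r-1,\dots,1$.
\end{proof}

\begin{lemma}\label{lemsl2}
Let $e,h,f$ satisfy the $\mathfrak{sl}_2$-relations, and let $ev=0$ and
$hv=(m-1)v$. For every scalar $c$ and every $r\geq0$, we have
\[
(e+ch-c^2f)^rv=\sum_{j=0}^r(-1)^j\binom rj c^{r+j}
\Big(\prod_{i=j+1}^r(m-i)\Big)f^jv .
\]
\end{lemma}

\begin{proof}
Use induction on $r$ and the formula $ef^jv=j(m-j)f^{j-1}v$. Comparison of the
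coefficients of $f^jv$, for $j\leq r$, reduces the induction step to the identity
\[
\binom rj(m-1-2j)-\binom r{j+1}(j+1)+\binom r{j-1}(m-j)=\binom{r+1}j(m-r-1).
\]
The coefficient of $f^{r+1}v$ is clear.
\end{proof}

\subsection{The socle of the induced module}\label{s2.2}

Write $M=M(V)$ and put
\[
\fa=\fu_I^-\cap\fu_J^-,\qquad \fc=\fu_I^-\cap\fl_J,\qquad \fd=\fl_I\cap\fu_J^- .
\]
Thus $\fu_I^-=\fa\oplus\fc$ and $\fu_J^-=\fa\oplus\fd$, and
$M=U_0(\fa)\otimes U_\chi(\fd)\otimes V$ as a vector space. We order the degrees by
the cone which $\Delta\setminus I$ generates. The component $M_\tp$ of degree zero
is the simple $\fl_I$-module $Z_I(\lambda)$.

\begin{proposition}\label{propsoc}
The module $M$ has a unique lowest homogeneous component $M_\bt$, and $M_\bt$ is
the space of all vectors killed by $\fu_I^-$. It is a simple $\fl_I$-module which
contains $\Phi_\fa v^-$. Consequently, every non-zero submodule of $M$ contains
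$M_\bt$.
\end{proposition}

\begin{proof}
The space $V^\fc$ of $\fc$-invariants is a non-zero graded $\fl_H$-module. If $E$
is a simple $\fl_H$-submodule of one of its components, then
$V=U(\fu_I^+\cap\fl_J)E$. Hence $E$ is the whole lowest component of $V$. It
follows that $V^\fc=E\cong Z_H(\mu)$.

The algebra $\fa$ is an ideal of $\fn^-$, so $\Phi_\fa$ commutes with $\fn^-$. As
$M$ is free over $U_0(\fa)$, multiplication by $\Phi_\fa$ is an isomorphism of
$\fn^-$-modules from $M/\fa M=U_\chi(\fd)\otimes V$ to $M^\fa$. Since
$[\fc,\fd]\subset\fa$, the algebra $\fc$ acts on $M/\fa M$ through the factor $V$.
Therefore
\[
M^{\fu_I^-}=\Phi_\fa\otimes U_\chi(\fd)\otimes V^\fc ,
\]
which is the lowest component of $M$. Its dimension is $p^{|R_I^+|}$, the
dimension of every simple $U_\chi(\fl_I)$-module, so it is simple. Finally, every
non-zero submodule of $M$ has non-zero $\fu_I^-$-invariants.
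\end{proof}

\begin{corollary}\label{corst}
For any $I$ and $J$, one can choose $V$, $\lambda$ and $\mu$ so that $M(V)$ is
simple and $\delta(V)=0$.
\end{corollary}

\begin{proof}
Choose $\lambda$ with $p\mid\lambda_\beta$ for all $\beta$. By
Proposition~\ref{propsoc} for the Borel subalgebra, each non-zero submodule of
$Z_\Delta(\lambda)$ contains $\Phi_I^-v^+$. By
Lemma~\ref{lemrefl}\eqref{lemrefl.2} with $S=I$, it then contains $v^+$. So
$Z_\Delta(\lambda)$ is simple. It is induced from $V=Z_J(\lambda)$, which must be
simple as well. We may take $v^-=\Phi_\fc v^+$ and
$\mu=\lambda-2(p-1)(\rho_J-\rho_H)$. Then $\lambda^\dagger=\lambda$ and
$\delta(V)=0$.
\end{proof}

\subsection{Deformation}\label{s2.3}

Put $A=k[[t]]$ and $F=k((t))$. The $h_\alpha$, for $\alpha\in\Delta$, are linearly
independent. Since $p$ is good, the coefficients of a positive coroot in the basis
of simple coroots are smaller than $p$. Hence we can fix $\zeta\in t\fh^*$ such
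that $\zeta(h_\beta)=0$ if and only if $\beta\in R_J$.

On the $\mathbb F_p$-form $\{h:h^{[p]}=h\}$ of $\fh$, put
$\eta(h)=-\sum_{i\geq1}\zeta(h)^{p^i}$, and extend $\eta$ linearly to $\fh$. Then
$\eta(h)^p-\eta(h^{[p]})=\zeta(h)^p$ for all $h\in\fh$. Moreover,
\begin{equation}\label{eqeta}
\eta(h_\beta)=0\ \text{ for }\beta\in R_J,\qquad
\val\eta(h_\beta)=p\ \text{ for }\beta\notin R_J .
\end{equation}
Extend $\zeta$ and $\eta$ by zero on root vectors and set $\psi=\chi+\zeta$. Then
$\eta$ is a character of $\fp_J$. Tensoring $V$ with it gives a
$U_\psi(\fp_J\otimes A)$-module $V_\eta=V\otimes A$. Let $\Lambda$ be the
$U_\psi(\fg_A)$-module induced from $V_\eta$. It is graded and free over $A$, and
$\Lambda/t\Lambda=M$. For a non-zero $m\in\Lambda_F=\Lambda\otimes_AF$, let
$\val(m)$ be the largest integer $a$ such that $m\in t^a\Lambda$.

Denote by $\Lambda_\tp$ and $\Lambda_\bt$ the components of $\Lambda$ which lift
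$M_\tp$ and $M_\bt$. By Nakayama's lemma, each of them is generated over
$U_\psi(\fl_I\otimes A)$ by any of its vectors of valuation zero. Let $\Lambda'$ be
the submodule of $\Lambda$ generated by $\Lambda_\bt$. Then
\[
\Lambda'\cap\Lambda_\tp=t^{d(V)}\Lambda_\tp
\]
for some $d(V)\in\ZZ_{\geq0}\cup\{\infty\}$, where $t^\infty=0$. As $\Lambda'$ is
graded, Proposition~\ref{propsoc} shows that
\begin{equation}\label{eqcrit}
M(V)\text{ is simple}\quad\Longleftrightarrow\quad d(V)=0 .
\end{equation}

We will prove that $d(V)=p\,\delta(V)$. Write $a\doteq b$ if $a-b$ is an integer
which does not depend on $V$, $\lambda$, $\mu$ and $v^\pm$. By
Corollary~\ref{corst}, it suffices to show that $d(V)\doteq p\,\delta(V)$.

\subsection{A second parabolic subalgebra}\label{s2.4}

From now on, $y=w_Hw_I$. Fix a reduced expression for $y$ and use the notation
\eqref{eqword}, so that $\{\beta_1,\dots,\beta_r\}=\Sigma$. Put
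\[
c_i=\zeta(h_{\beta_i})\in k^\times t,\qquad
g_i=x_{-\pi_1}(-c_1)\cdots x_{-\pi_i}(-c_i),\qquad g=g_r,\qquad
\sigma=\sum_{\alpha\in\Sigma}\alpha^\vee .
\]
The elements $g_i$ lie in $L_I(A)$ and are congruent to $1$ modulo $t$. The Weyl
group of $R_H$ permutes $\Sigma$, so $\langle\alpha,\sigma\rangle=0$ for
$\alpha\in H$.

Consider also
\[
\wt\Delta=-w_I\Delta,\qquad \wt J=-w_IJ,\qquad \wt\zeta=y^{-1}\zeta=w_I\zeta .
\]
The simple system $\wt\Delta$ contains $I$, and $\chi$ has standard Levi form for
$\wt\Delta$, with the same $I$. All our constructions therefore apply to
$(\wt\Delta,\wt J,\wt\zeta)$, and we mark the resulting objects with a tilde. The
new parabolic subalgebra $\wt\fp=\wt\fl\oplus\wt\fu$ is conjugated by $y$ to
$\fl_J\oplus\fu_J^-$. We have
\begin{equation}\label{eqtilde}
y\wt R^+=-w_HR^+,\qquad y\wt H=H,\qquad y\wt\Sigma=-\Sigma,\qquad \wt y=y^{-1}.
\end{equation}
For $\wt y$ we use the reversed reduced expression. Then $\wt c_i=-c_{r+1-i}$, so
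$\wt g=g^{-1}$. Applying the tilde twice returns the original data.

\begin{lemma}\label{lemg}
There are $n\in x_{\beta_1}(F)\cdots x_{\beta_r}(F)$, $n'\in N_I(F)$ and
representatives $\dot y_i\in L_I(k)$ of the $y_i$ such that, with
$\dot y=\dot y_r$, the following holds.
\begin{enumerate}[$($i$)$]
\item\label{lemg.1} $\psi\circ\Ad(g_i)=\chi+y_i^{-1}\zeta$. In particular,
$\psi\circ\Ad(g)=\wt\psi$.
\item\label{lemg.2} $g_i\in n\dot y_iB_I(F)$ for all $i$, and
$g=n\,\sigma(t)^{-1}\dot y\,n'$.
\item\label{lemg.3} ${}^g\wt\fu={}^n\fu_J^-$ over $F$. The form $\psi\circ\Ad(n)$
vanishes on $\fu_J^-$ and agrees with $\psi$ on $\fp_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi\in I$, $\xi\in\fh^*\otimes A$ and $c=\xi(h_\pi)$. The element
$x_{-\pi}(-c)$ fixes $f_\pi$, sends $e_\pi$ to $e_\pi+ch_\pi-c^2f_\pi$, and sends
$h\in\fh$ to $h-c\pi(h)f_\pi$. To any other root vector $e_\gamma$ it adds multiples
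of the $e_{\gamma-j\pi}$ with $j\geq1$. The form $\chi$ vanishes on these, because
$j\pi-\alpha$ is not a root for $\alpha\in I\setminus\{\pi\}$. Hence
$(\chi+\xi)\circ\Ad(x_{-\pi}(-c))=\chi+s_\pi\xi$, and \eqref{lemg.1} follows by
induction.

For $c\in k^\times t$, a computation in $SL_2$ gives
$x_{-\pi}(-c)\in x_\pi(F)\,\pi^\vee(t)^{-1}\dot s_\pi\,x_\pi(F)$, for a suitable
representative $\dot s_\pi$ defined over $k$. The group $N_I$ is the product of the
root subgroup of $\pi$ and a subgroup normalized by $x_{-\pi}$. By induction, we
obtain
\[
g_i\in n_i\,(\beta_1^\vee+\dots+\beta_i^\vee)(t)^{-1}\,\dot y_i\,N_I(F),
\qquad n_0=1,\quad n_i\in n_{i-1}x_{\beta_i}(F).
\]
Put $n=n_r$. Since $y_i^{-1}\beta_j>0$ for $j>i$, we have
$n\dot y_iB_I(F)=n_i\dot y_iB_I(F)$. This proves \eqref{lemg.2}.

As $N_I$ normalizes $\wt\fu$, we get ${}^g\wt\fu={}^n\fu_J^-$. The form $\psi$
vanishes on this space by \eqref{lemg.1}. Finally, ${}^nx-x\in\fu_J^+$ for
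$x\in\fp_J$, and \eqref{lemg.3} follows.
\end{proof}

\subsection{Computation of a valuation}\label{s2.5}

For $a\in\ZZ$, let $[a]\in\{0,1,\dots,p-1\}$ be its residue modulo $p$.

\begin{proposition}\label{propval}
The vectors ${}^n\Phi_J^-\,v^-$ and ${}^g\Phi_{\wt\fu}\,v^-$ are non-zero and lie in
$\Lambda_\bt\otimes F$. Moreover,
\[
\val({}^n\Phi_J^-\,v^-)\doteq\val({}^g\Phi_{\wt\fu}\,v^-)\doteq
\sum_{\alpha\in\Sigma}[\lambda^\dagger_\alpha].
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemg}\eqref{lemg.3}, the elements ${}^n\Phi_J^-$ and
${}^g\Phi_{\wt\fu}$ differ by a factor in $F^\times$. So it is enough to treat the
first vector. We order the factors so that
$\Phi_J^-=f_{\beta_r}^{p-1}\cdots f_{\beta_1}^{p-1}\Phi_\fa$.

Put $b_0=\Phi_\fa v^-\in\Lambda_\bt$, a vector of valuation zero. We have
$U_0(\fu_I^-)=U_0(\fa)\oplus U_0(\fu_I^-)\fc$, and $\Phi_\fa$ spans a homogeneous
component of $U_0(\fa)$. Hence $v^-$ is killed by every $T$-weight vector of
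$U_0(\fu_I^-)$ which has the same degree as $\Phi_\fa$ but a different $T$-weight.
Both ${}^n\Phi_\fa-\Phi_\fa$ and the elements of $[\fn_I^+,\Phi_\fa]$ are linear
combinations of such vectors. Also, $\fn_I^+\subset\fn_H^+\oplus\fu_J^+$ kills $v^-$.
Therefore
\[
{}^n\Phi_\fa\,v^-=b_0,\qquad \fn_I^+b_0=0 .
\]
The weight of $b_0$ is $\lambda^\dagger-2(p-1)(\rho-\rho_I)+\eta$, and
$\rho-\rho_I$ is orthogonal to the coroots of $R_I$.

Define $b_i=({}^nf_{\beta_i})^{p-1}b_{i-1}\in\Lambda_\bt\otimes F$, so that
$b_r={}^n\Phi_J^-\,v^-$. We show by induction that $b_i\neq0$ and
\begin{equation}\label{eqstep}
\val(b_i)\doteq\val(b_{i-1})+[\lambda^\dagger_{\beta_i}].
\end{equation}
Let $\pi=\pi_i$, and let $e,h,f$ be the images of $e_\pi,h_\pi,f_\pi$ under
$\Ad(g_{i-1})$. Apply Lemma~\ref{lemrefl}\eqref{lemrefl.1} to the $\fl_I$-module
$\Lambda_\bt\otimes F$ twisted by $n$, which is allowed by
Lemma~\ref{lemg}\eqref{lemg.3}. Since $g_{i-1}\in n\dot y_{i-1}B_I(F)$, we find that
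$b_{i-1}$ is killed by $\Ad(g_{i-1})\fn_I^+$ and is a weight vector for
$\Ad(g_{i-1})\fh$, with
\[
hb_{i-1}=(m-1)b_{i-1},\qquad m=\lambda^\dagger_{\beta_i}+\eta(h_{\beta_i}).
\]

Let $\fm$ be the image under $\Ad(g_{i-1})$ of the span of the $e_\gamma$, where
$\gamma\in R_I^+\setminus\{\pi\}$. It is also the image of this span under
$\Ad(g_i)$. As $e,h,f$ normalize $\fm$, it kills the $\langle e,h,f\rangle$-module
generated by $b_{i-1}$. From $g_i\in n\dot y_iB_I(F)$ and $y_i\pi=-\beta_i$, we get
\[
{}^nf_{\beta_i}\in\kappa\Ad(g_i)e_\pi+\fm=\kappa\,(e+c_ih-c_i^2f)+\fm ,
\]
where $\kappa\in F^\times$ does not depend on $V$. Thus
$b_i=\kappa^{p-1}(e+c_ih-c_i^2f)^{p-1}b_{i-1}$.

Rescale $b_{i-1}$ to a vector $b$ of valuation zero. Its reduction modulo $t$ is a
weight vector in $M_\bt$ killed by $\fn_I^+$. It generates a baby Verma module over
$\fl_I$, since all such modules are simple. Hence $b,fb,\dots,f^{p-1}b$ are linearly
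independent modulo $t$.

Now use Lemma~\ref{lemsl2} with exponent $p-1$. The binomial coefficients are
units. By \eqref{eqeta}, the coefficient of $f^jb$ has valuation $p-1+j$ if
$j\geq[\lambda^\dagger_{\beta_i}]$, and $2p-1+j$ otherwise. The minimum is
$p-1+[\lambda^\dagger_{\beta_i}]$. This proves \eqref{eqstep}, and summation over
$i$ completes the proof.
\end{proof}

\subsection{An intertwining operator}\label{s2.6}

\begin{proposition}\label{propint}
The space $V$ has the structure of a simple $U_\chi(\wt\fp)$-module $\wt V$, with
$\wt v^+=v^-$ and $\wt v^-=v^+$, for which the following holds.
\begin{enumerate}[$($i$)$]
\item\label{propint.1} The weights $\wt\lambda$ and $\wt\mu$ can be chosen so that
$y(\wt\lambda^\dagger+\wt\rho)=\lambda+\rho-2p(\rho-\rho_H)$.
\item\label{propint.2} There is an $A$-linear map $\iota:\wt\Lambda\to\Lambda_F$
such that $\iota(um)={}^gu\,\iota(m)$ for all $u\in U_{\wt\psi}(\fg_A)$ and
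$m\in\wt\Lambda$, and
\[
\iota(v^+)={}^n\Phi_J^-\,v^+,\qquad
\iota(v^-)=t^{\langle\lambda-\mu,\sigma\rangle}\cdot{}^n\Phi_J^-\,v^- .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $n'=n''n'''$, where $n''\in N_{\wt H}(F)$ and $n'''$ lies in the unipotent
group corresponding to $\wt\fu$. Put $z=\dot yn''\dot y^{-1}\in N_H(F)$ and
$q=\sigma(t)^{-1}z$. By Lemma~\ref{lemg}\eqref{lemg.2},
\begin{equation}\label{eqconj}
{}^gx\in{}^{nq\dot y}x+{}^n\fu_J^-\qquad\text{for }x\in\wt\fl .
\end{equation}
Apply $\psi$ to this. Using Lemma~\ref{lemg} and the $L_J$-invariance of
$\zeta|_{\fl_J}$, we get $\chi(x)=\chi({}^{q\dot y}x)$ for $x\in\wt\fl$. For
$\alpha\in H$, we have ${}^qf_\alpha\in f_\alpha+\fh+\fn_H^+$. Taking
$x=f_{y^{-1}\alpha}$, we see that ${}^{\dot y}x=f_\alpha$. Hence
$\chi\circ\Ad(\dot y)=\chi$ on $\wt\fl$. It follows that $q$ preserves
$\chi|_{\fl_J}$. As $\sigma(t)$ preserves this form, so does $z$.

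Let $\tau=-2(p-1)(\rho-\rho_J)$ be the character by which $L_J$ acts on $\Phi_J^-$.
Define $\wt V$ by letting $\wt\fu$ act on $V$ as zero and $x\in\wt\fl$ act as
${}^{\dot y}x+\tau({}^{\dot y}x)$. This is a simple $U_\chi(\wt\fp)$-module. By
\eqref{eqtilde}, we may take
\[
\wt v^+=v^-,\qquad\wt\lambda=y^{-1}(\mu+\tau),\qquad
\wt v^-=v^+,\qquad\wt\mu=y^{-1}(\lambda+\tau).
\]
Here the grading of $\wt V$ is a shift of that of $V$, because $L_I$ preserves
degrees. Again by \eqref{eqtilde},
\[
y(\wt\lambda^\dagger+\wt\rho)=\lambda+\tau-2(p-1)(\rho_J-\rho_H)-\rho+2\rho_H ,
\]
which gives \eqref{propint.1}.

The element $q$ preserves both $\chi|_{\fl_J}$ and the character $\lambda$ of
$\fh\oplus\fn_J^+$. Hence $\Ad(q)$ induces a bijection of $Z_J(\lambda)\otimes F$
which preserves the radical. It descends to the map $\varphi_q$ on $V\otimes F$
given by $\varphi_q(uv^+)={}^qu\,v^+$. In the same way we define
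$\varphi_{\sigma(t)^{-1}}$ and $\varphi_z$, whose composition is $\varphi_q$.

The map $\varphi_{\sigma(t)^{-1}}$ multiplies $v^-$ by
$t^{\langle\lambda-\mu,\sigma\rangle}$. The map $\varphi_z$ preserves degrees, and
sends $v^-$ to a vector of $V^\fc\otimes F$ on which $\fh\oplus\fn_H^+$ acts by the
character $\mu$. Since $V^\fc\cong Z_H(\mu)$ is absolutely simple, this vector is a
multiple of $v^-$. As $\varphi_z$ is unipotent, it fixes $v^-$. Therefore
\[
\varphi_q(v^+)=v^+,\qquad \varphi_q(v^-)=t^{\langle\lambda-\mu,\sigma\rangle}v^- .
\]

For $v\in\wt V_{\wt\eta}=V\otimes A$, put $\iota(v)={}^n\Phi_J^-\,\varphi_q(v)$. This
vector is killed by ${}^g\wt\fu={}^n\fu_J^-$. For $x'\in\fl_J$, we have
\[
{}^nx'\cdot{}^n\Phi_J^-={}^n\Phi_J^-\cdot({}^nx'+\tau(x')),
\]
and ${}^nx'$ acts on $V_\eta\otimes F$ as $x'$ does. The characters $\tau$ and $\eta$
of $\fl_J$ are $q$-invariant, and $\wt\eta=y^{-1}\eta$. Taking
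$x'={}^{q\dot y}x$ and using \eqref{eqconj}, we obtain
${}^gx\,\iota(v)=\iota(xv)$ for $x\in\wt\fl$. Now \eqref{propint.2} follows from the
universal property of induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{s2.7}

By Propositions~\ref{propval} and~\ref{propint}, $\iota(v^-)$ is a non-zero vector in
$\Lambda_\bt\otimes F$. Since $\lambda^\dagger-\mu$ does not depend on $V$, its
valuation $a$ satisfies
\begin{equation}\label{eqa}
a\doteq\sum_{\alpha\in\Sigma}
\big(\lambda_\alpha-\lambda^\dagger_\alpha+[\lambda^\dagger_\alpha]\big).
\end{equation}
The vector $v^-$ generates $\wt\Lambda$, and $g\in L_I(A)$. Therefore $\iota$ is
homogeneous, and $\iota(\wt\Lambda)=t^a\Lambda'$.

Next, apply Proposition~\ref{propval} to $\wt V$. It says that
\[
\wt b={}^{g^{-1}}\Phi_J^+\,v^+\in\wt\Lambda
\]
is a non-zero vector in $\wt\Lambda_\bt$. By
Proposition~\ref{propint}\eqref{propint.1} and the equality $y\wt\Sigma=-\Sigma$, its
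valuation $\wt a$ satisfies
\begin{equation}\label{eqat}
\wt a\doteq\sum_{\alpha\in\Sigma}[-\lambda_\alpha].
\end{equation}

The element $n$ fixes $\Phi_J^+$. So Lemma~\ref{lemrefl}\eqref{lemrefl.2}, applied
to $\Lambda_F$ twisted by $n$, gives, for some $c\in k^\times$,
\[
\iota(\wt b)={}^n(\Phi_J^+\Phi_J^-)\,v^+
=c\prod_{\beta\in R^+\setminus R_J}
\big((\lambda_\beta+\eta(h_\beta))^{p-1}-1\big)\,v^+ .
\]
By \eqref{eqeta}, this is a non-zero vector in $\Lambda_\tp$ of valuation $pN$, where
$N$ is the number of $\beta\in R^+\setminus R_J$ with $p\nmid\lambda_\beta$.

Since $\iota$ is homogeneous, the degree zero component of $\iota(\wt\Lambda)$ is thus
$\iota(\wt\Lambda_\bt)$. The $\fl_I$-module $\wt\Lambda_\bt$ is generated by
$t^{-\wt a}\wt b$, so $\iota(\wt\Lambda_\bt)=t^{pN-\wt a}\Lambda_\tp$. Consequently,
$d(V)=pN-a-\wt a$. Substituting \eqref{eqa} and \eqref{eqat}, we get
\[
d(V)\doteq pN-p\sum_{\alpha\in\Sigma}
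\left(\Big\lceil\frac{\lambda_\alpha}p\Big\rceil
-\Big\lfloor\frac{\lambda^\dagger_\alpha}p\Big\rfloor\right)=p\,\delta(V).
\]
For the last equality, note that $R^+\setminus R_J$ is the disjoint union of $\Sigma$
and $R^+\setminus(R_I\cup R_J)$, and that $\alpha\in\Sigma$ contributes
$\lceil\lambda_\alpha/p\rceil-\lfloor\lambda_\alpha/p\rfloor$ to $N$.

By Corollary~\ref{corst} and \eqref{eqcrit}, the additive constant is zero. Hence
$d(V)=p\,\delta(V)$, and the theorem follows from \eqref{eqcrit}.\qed

\section{Restricted inducing modules}\label{s3}

In this section, $I\cap J=\varnothing$ and $\lambda$ satisfies \eqref{eqres}.

\subsection{Proof of Theorem~\ref{thm2}}\label{s3.1}

By a theorem of Curtis, see \cite[II.3.15]{Ja5}, $V$ is the restriction to $\fl_J$ of
the simple $L_J$-module with highest weight $\lambda$. So we may take
$\mu=w_J\lambda$, and then $\lambda^\dagger+\rho=w_J(\lambda+\rho)+2p\rho_J$.

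Let $\alpha\in\Sigma=R_I^+$. The coroot $\alpha^\vee$ is antidominant with respect to
$J$. If we apply the letters of a reduced expression for $w_J$ to it one at a time,
then each letter adds a non-negative multiple of the corresponding simple coroot. As
root strings are unbroken, a chain $\gamma_0,\dots,\gamma_l$ of $\alpha$ exists. The
length of any such chain is
\[
l=\langle\rho,w_J\alpha^\vee-\alpha^\vee\rangle=-\langle2\rho_J,\alpha^\vee\rangle .
\]
Hence $\lambda^\dagger_\alpha=\lambda_{\gamma_l}-pl$, and
\[
\Big\lfloor\frac{\lambda^\dagger_\alpha}p\Big\rfloor
-\Big\lfloor\frac{\lambda_\alpha}p\Big\rfloor
=\sum_{i=1}^l\left(\Big\lfloor\frac{\lambda_{\gamma_i}}p\Big\rfloor
-\Big\lfloor\frac{\lambda_{\gamma_{i-1}}}p\Big\rfloor-1\right).
\]

Chains of different roots are disjoint, and $\gamma_1,\dots,\gamma_l$ lie in
$R^+\setminus(R_I\cup R_J)$. Add to the $i$-th summand the contribution of $\gamma_i$
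to the first term of $\delta(V)$. Since $\lambda_{\gamma_{i-1}}<\lambda_{\gamma_i}$ by
\eqref{eqres}, the result is the number of multiples of $p$ strictly between these two
integers. What remains of the first term of $\delta(V)$ counts the roots which violate
\eqref{ca}. So $\delta(V)$ is a sum of non-negative integers, and they all vanish
exactly when \eqref{ca} and \eqref{cb} hold.\qed

\subsection{Proof of Corollary~\ref{cor3}}\label{s3.2}

For $p$-regular $\lambda$, condition \eqref{cb} is the stated equality of integer
parts, and \eqref{ca} says that the chains cover $R^+\setminus R_J$. The latter forces
$I=\Delta\setminus J$.

In the four listed cases, the chains do cover. This is clear if $J=\varnothing$. In
the other cases, the chains with more than one member have the following coroots, in
the usual coordinates:
\begin{itemize}
\item $\varepsilon_i-\varepsilon_s,\dots,\varepsilon_i-\varepsilon_{n+1}$ for $i<s$,
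in type $A_n$ with $J=\{\alpha_s,\dots,\alpha_n\}$ (initial segments are symmetric);
\item $\varepsilon_2\pm\varepsilon_i,\ \varepsilon_1\pm\varepsilon_i$ for $i>2$, and
$2\varepsilon_2,\ \varepsilon_1+\varepsilon_2,\ 2\varepsilon_1$, in type $B_n$;
\item $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_1-\varepsilon_n,\ \varepsilon_1,\
\varepsilon_1+\varepsilon_n,\dots,\varepsilon_1+\varepsilon_2$, in type $C_n$.
\end{itemize}

Conversely, suppose that the chains cover and that $J\neq\varnothing$. Define the
\emph{$I$-part} of a positive coroot by deleting the simple coroots from $J$ in its
expansion. Then:
\begin{enumerate}[$(1)$]
\item every non-zero $I$-part is a coroot;
\item different coroots with the same non-zero $I$-part have different heights.
\end{enumerate}
The sum of the simple coroots over a connected subdiagram is a coroot. So $I$ is
connected by (1). By (2), the connected subdiagrams containing $I$ are totally ordered
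by inclusion. Hence $J$ is a path, attached to $I$ at one of its ends, say $j$. This
settles type $A$.

In types $D$ and $E$, the branch node lies in $I$. The path from $j$ to the branch
node, together with the two other neighbours of that node, is a subdiagram of type $D$.
Its highest coroot violates (1). In types $F_4$ and $G_2$, the highest coroot violates
(1). In type $C_n$, the highest coroot
$\alpha_1^\vee+2\alpha_2^\vee+\dots+2\alpha_n^\vee$ violates (1) unless
$I=\{\alpha_1\}$. In type $B_n$, the highest coroot
$2\alpha_1^\vee+\dots+2\alpha_{n-1}^\vee+\alpha_n^\vee$ violates (1) unless
$I=\{\alpha_s,\dots,\alpha_n\}$ for some $s$. If $s\geq3$, then
$2\varepsilon_{s-1}$ and $\varepsilon_{s-2}+\varepsilon_s$ violate (2).\qed

\subsection{Examples}\label{s3.3}

Let $G=GL_n$, with $p$ arbitrary, $J=\{\alpha_s,\dots,\alpha_{n-1}\}$ and
$I=\Delta\setminus J$. Choose integers $a_i$ such that
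$\lambda_{\varepsilon_i-\varepsilon_j}=a_i-a_j$. By Theorem~\ref{thm2}, $M(V)$ is
simple if and only if no integer in the set
\[
\{a_n,a_n+1,\dots,a_s\}\setminus\{a_s,a_{s+1},\dots,a_n\}
\]
is congruent modulo $p$ to one of $a_1,\dots,a_{s-1}$.

Singular weights give simple modules outside the list in Corollary~\ref{cor3}. Let $G$
be simple of type $A$, $D$ or $E$, and let $p$ be odd. Let $\alpha$ be a simple root
with coefficient $1$ in the highest root, and let $\omega$ be the corresponding
fundamental weight. Take $J=\{\alpha\}$, $I=\Delta\setminus J$ and
\[
\lambda+\rho=\tfrac{p+r}2\,\alpha-p\,\omega,\qquad r\in\{1,3,\dots,p\}.
\]
Then $\dim V=\lambda_\alpha=r$. A root in $R^+\setminus\{\alpha\}$ which lies on no
chain is orthogonal to $\alpha$, so \eqref{ca} holds. On each chain with two members,
the values are $\frac{p-r}2$ and $\frac{p+r}2$, up to a common shift by a multiple of
$p$. So \eqref{cb} holds too, and $M(V)$ is simple of dimension $rp^{|R^+|-1}$. For
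instance, in type $E_7$ with $I$ of type $E_6$, we get simple modules of dimension
$rp^{62}$.

\section{Further remarks}\label{s4}

\subsection{Comparison with an earlier sufficient condition}\label{s4.1}

For $p$-regular weights in the lowest alcove, Corollary~\ref{cor3} confirms
\cite[Theorem~1.2]{LSY2} in type $A$ and in the subregular case in type $B$. The arXiv
version of that theorem also asserts simplicity in type $D$, and for further subsets
$I$ in types $B$ and $C$. By Corollary~\ref{cor3}, these assertions fail outside our
list. Here is a check which uses only Proposition~\ref{propsoc}.

Let $G=Sp_6$, $p\geq7$, $I=\{\alpha_1,\alpha_2\}$, $J=\{\alpha_3\}$ and $\lambda=0$.
The nilpotent element corresponding to $\chi$ has Jordan type $(3,3)$. It is
centralized by the second factor of a subgroup $SO_3\times SL_2$ of $G$. The Weyl
element of this $SL_2$ normalizes $T$ and interchanges $\fu_I^+$ and $\fu_I^-$. Being
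connected, $SL_2$ fixes the isomorphism class of each simple $U_\chi(\fg)$-module. So,
if $M(V)$ were simple, it would contain a non-zero vector of weight $0$ killed by
$\fu_I^-$. However, $M_\bt$ is generated over $\fl_I=\mathfrak{gl}_3$ by a vector of
weight $-(p-1)(4,4,2)$. The identity matrix of $\mathfrak{gl}_3$ therefore acts on
$M_\bt$ as $10\neq0$, and $M(V)$ is not simple.

\subsection{Other $p$-characters and parabolic subalgebras}\label{s4.2}

One can induce from any parabolic subalgebra whose nilradical is annihilated by
$\chi$. Theorem~\ref{thm1} covers those pairs for which $\chi$ has standard Levi form
with respect to some Borel subalgebra inside the parabolic one. For other pairs, the
proof of Proposition~\ref{propsoc} does not apply, and we make no claim about them.

\end{document}
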